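# Point sets with only a constant number of edge-disjoint plane spanning paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every set of $n\ge10$ points in general position in the plane admits three edge-disjoint plane spanning paths, and the best known upper bound on the number that can be guaranteed was $\lceil n/3\rceil$. We show that this number is bounded by an absolute constant. We also lower the upper bound for edge-disjoint plane perfect matchings from $\lceil n/3\rceil$ to $O(\sqrt n)$, and prove a sublinear upper bound for plane spanning trees of any fixed maximum degree.

## 1. Introduction

All point sets are in general position, edges are straight segments, and a graph is *plane* if no two of its edges cross. Let $\pi(n)$ be the largest $k$ such that every set of $n$ points admits $k$ pairwise edge-disjoint plane spanning paths.

**Previous results.** Points in convex position admit $\lfloor n/2\rfloor$ such paths. Aichholzer et al. [2] proved $\pi(n)\ge2$ for $n\ge4$. They asked for either a proof that there are always many paths or point sets that have only few. Kindermann, Kratochvíl, Liotta and Valtr [3] proved
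$$3\le\pi(n)\le\lceil n/3\rceil\qquad(n\ge10).$$
Reducing this gap is called the most challenging open problem in [4], and the same gap is reported in December 2026 [5]. (A May 2026 talk of Kratochvíl lists a further preprint on the subject, which I have not seen.)

For plane perfect matchings, Biniaz, Bose, Maheshwari and Smid [6] proved a lower bound of $\lfloor\log_2n\rfloor-1$ and an upper bound of $\lceil n/3\rceil$. For plane spanning trees of unrestricted degree, Biniaz and García [7] proved a lower bound of $\lfloor n/3\rfloor$.

**New results.** We determine the order of growth of $\pi(n)$.

**Theorem 1.** For every $n\ge2\cdot10^{12}$ there are a set $Q$ of $n$ points and a set $F$ of at most $2000n$ edges on $Q$ such that every plane spanning path of $Q$ contains at least $n/10^8$ edges of $F$. Consequently $\pi(n)\le10^{12}$ for all $n\geq 2$, and $\pi(n)=\Theta(1)$.

**Theorem 2.** For every $n$ there is a set of $n$ points with the following property. For each fixed $d\ge1$, any family of edge-disjoint plane graphs on this set, each having all degrees between $1$ and $d$, has $O_d(n^{d/(d+1)})$ members. In particular, the set admits only $O(\sqrt n)$ edge-disjoint plane perfect matchings.

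Theorem 2 also shows that the linear packing of trees in [7] cannot be achieved with bounded degree. The constant in Theorem 1 is not optimized, and the order of growth for matchings remains open.

**Method.** Our final counting step resembles the lower-bound argument of Aichholzer et al. [1, Section 2] for packing graphs with short edges. On evenly spaced points only $O(n)$ edges are short, so only $O(1)$ disjoint spanning graphs can be made of them. In [1], shortness is a constraint imposed on the graphs. We define a combinatorial notion of shortness that planarity itself forces. The construction also resembles the three-sector picture of [1, 7]. There, one center splits the points into three sectors. Here, every inner point is a center for its own three arcs of the convex hull.

We first show that a plane path with few short edges must zigzag between two sides of the hull, consuming them at equal rates (Section 3). We then assign to each end of the path a *phase* on a circle. Equal rates force the two phases to be nearly antipodal, whereas the inner points confine both phases to an arc shorter than a semicircle (Section 4). Section 5 proves Theorem 2 and is independent of the rest.

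## 2. The construction

Let $U$ be a positive multiple of $10$, and put
$$T=\{t\in\mathbb Z:0<t<8U,\ 10\nmid t\},$$
$$N=|T|=7.2U,\qquad M=17U,\qquad P=M+N=24.2U,\qquad m=151M.$$

There will be $m$ *hull points*, labelled in cyclic order by the half-integers (elements of $\mathbb Z+\frac12$) modulo $m$. The integers modulo $m$ are called *gaps*. Gap $g$ lies between the hull points $g\pm\frac12$.

For $i\in\mathbb Z/151\mathbb Z$ and $t\in T$ there will be an *inner point* $p(i,t)$. Write $t=jU+\tau$, with $0\le j\le7$ and $0<\tau<U$. The labels of $p(i,t)$ are the three gaps
$$x=iM-t,\qquad y=iM+t,\qquad z=(i+2j+3)M+8U+\tau. \tag{1}$$
We call the interval $(iM-8U,\,iM+8U)$ *zone $i$*, and say that $p(i,t)$ belongs to zone $i$. The following facts are immediate from (1).

- The gaps $x,y$ lie in zone $i$, and $z$ lies in no zone.
- We have $z-y\ge59U$ and $z-x<18M$. For fixed $i$, the gap $z$ increases with $t$.
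- A gap in a zone labels at most one inner point. Any other gap labels at most eight, and these belong to distinct zones.
- A gap divisible by $10$ labels no inner point.

**Lemma 3 (majority rule).** The points can be placed in general position so that the hull points are the vertices of the convex hull, in order, and the following holds. For every diagonal of the hull, each inner point lies on the side whose boundary arc contains at least two of its three gaps.

*Proof.* Take a regular $151$-gon with unit sides and vertices $V_i$, and a small $\eta>0$.

- For each half-integer $s\in(0,8U)$, put the hull point $iM\pm s$ on the side $V_iV_{i\pm1}$, at distance $\eta^{8U-s}$ from $V_i$.
- Put the $U$ hull points with labels in $(iM+8U,iM+9U)$, in order, in the middle third of $V_iV_{i+1}$, at positions independent of $\eta$.
- Put $p(i,t)$ at distance $\eta^{8U-t}$ from $V_i$, on the segment from $V_i$ to the midpoint of the hull points $z\pm\frac12$. This midpoint is independent of $\eta$ and lies on a side not incident to $V_i$.

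The gaps of $p=p(i,t)$ split the hull points into arcs $A_0=(x,y)$, $A_1=(y,z)$ and $A_2=(z,x+m)$. We claim that, for small $\eta$, the point $p$ is interior to every triangle $u_0u_1u_2$ with $u_k\in A_k$.

Move $V_i$ to the origin and rescale so that $p$ is a fixed unit vector $\theta$. As $\eta\to0$, we have $u_0\to0$, while $u_1,u_2$ tend to infinity in limiting directions $\theta_1,\theta_2$. These directions lie in the closed angle of the polygon at $V_i$, strictly on opposite sides of $\theta$. Thus $\theta$ is a positive combination of $\theta_1$ and $\theta_2$. The limiting directions $-\theta,\theta_1,\theta_2$ from $p$ to $u_0,u_1,u_2$ therefore positively span the plane, which proves the claim.

Fix an $\eta$ that works for all of the finitely many triangles. A sufficiently small perturbation puts the hull points in strictly convex position and the whole set in general position, and preserves the claim.

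If a diagonal joins two different arcs, the claim puts $p$ on the side of the third arc. That side has two gaps of $p$. If a diagonal has both ends in one arc, its side without gaps of $p$ is contained in the one-gap side of a diagonal joining two different arcs. So that side does not contain $p$. ∎

Call an edge *short* if its endpoints have labels at cyclic distance at most $70$. In particular, hull edges are short. Each point is incident to at most $3\cdot(141+8\cdot141)<4000$ short edges.

There are $151P$ labelled points. To obtain other cardinalities, we allow unlabelled *extra points* anywhere inside the hull, in general position. Call an edge *special* if it is short or is incident to an extra point.

## 3. From paths to balanced sweeps

A *sweep* starts at a half-integer $e$ and is a sequence of intervals $I_s=[a_s,b_s]$, $0\le s\le m$, with $I_0=[e,e]$. Step $s$ extends the interval by one unit, either to the left or to the right. The other end is the *stationary end* of the step. Each step *covers* one gap, and every gap modulo $m$ is covered exactly once.

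An inner point is *triggered* by the step that covers the second of its three gaps, in order of time. We call it a *left* or *right* point according to the direction of that step.

Each step triggers at most one point. This is clear for a gap in a zone. If a point is triggered at its gap $z$, then exactly one of its gaps $x,y$ is already covered. The stationary end therefore lies in its zone, and this determines the point.

Let $\chi_s=1$ for a right step and $\chi_s=-1$ for a left step. Give step $s$ weight $w_s=2$ if it triggers a point, and $w_s=1$ otherwise. Put
$$\Delta_s=\sum_{r=1}^s\chi_rw_r.$$

For $B\ge30$, call a sweep *$B$-balanced* if the following two conditions hold.

**(a)** There are reals $\beta_0,\dots,\beta_m$ with $|\Delta_s-\beta_s|\le30$ for all $s$, and $\sum_s|\beta_s-\beta_{s-1}|\le3B$.

**(b)** Apart from at most $B$ *exceptional* points, every inner point has all three gaps at cyclic distance more than $40$ from the stationary end of its triggering step.

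Since $\Delta_0=0$, condition (a) gives
$$|\beta_s|\le4B,\qquad|\Delta_s|\le5B. \tag{2}$$

The *reverse* sweep starts at $e'=b_m$ and covers the gaps in the opposite order. It interchanges left and right. Each point is triggered at the same gap as before, with the same stationary end. The signed sums of the reverse sweep are $\Delta_{m-s}-\Delta_m$. Hence the reverse of a $B$-balanced sweep is $B$-balanced.

**Lemma 4.** If some plane spanning path has exactly $f$ special edges, then there is a $(38f+56)$-balanced sweep.

*Proof.* Let $h_0,\dots,h_{m-1}$ be the hull points in the order in which the path visits them. Every initial part of this list is a cyclic interval. Otherwise a prefix and a disjoint suffix of the path would join alternating pairs of hull points inside the hull, and so would cross.

We thus obtain a sweep starting at $h_0$, in which step $s<m$ reaches $h_s$. Step $m-1$ may be taken in either direction, and step $m$ covers the remaining gap from the other direction. For $s\ge1$, call $h_s$ left or right according to step $s$.

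*Cuts and blocks.* Call $s\in\{1,\dots,m-1\}$ a *cut* if $h_{s-1}h_s$ is an edge of the path but not of the hull. This edge is then the diagonal joining $a_s$ and $b_s$. The path cannot cross it, so the earlier vertices lie on the side of $I_s$ and the later vertices lie on the other side. By Lemma 3, the inner points visited before a cut $s$ are exactly those triggered in steps $1,\dots,s$.

Split the sequence of steps into *blocks*, ending a block after every cut $s$. Split the path at the corresponding vertices $h_s$. The inner points on the subpath of a block are exactly those triggered in that block.

Consider a block of $k$ steps whose subpath has $f'$ special edges. Its left steps cover consecutive gaps, as do its right steps. At least $(k-18)/10$ of these gaps are divisible by $10$, so the block triggers at most $k-(k-18)/10$ points.

None of the first $k-1$ steps of the block is a cut. For each such step $r$, the path from $h_{r-1}$ to $h_r$ therefore contains a special edge or an inner point. Hence $k-1\le f'+k-(k-18)/10$, that is,
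$$k\le10f'+28. \tag{3}$$

Call a block *bad* if it is first, is last, or has a special edge. Call the other blocks *good*. There are at most $f+2$ bad blocks. By (3), they contain at most $B:=38f+56$ steps in total, and each good block has at most $28$ steps.

*Good blocks alternate.* Consider a good block with steps $s+1,\dots,s'$. Every left vertex on its subpath, including $h_s$ if it is left, has a label in $[a_{s'},a_s]$. Every right vertex has a label in $[b_s,b_{s'}]$. Both intervals have length at most $28$. The subpath has no short edge, so its vertices alternate between left and right. Consequently
$$\Delta_{s'}-\Delta_s=(\chi_{s'}-\chi_s)/2. \tag{4}$$

*Condition (a).* Put $\chi_0=0$. Define $\beta_r=\Delta_r-\chi_r/2$, unless $r$ lies strictly between the ends $s,s'$ of a good block. In that case let $\beta_r$ be the common value $\beta_s=\beta_{s'}$ given by (4). Such an $r$ is within $14$ steps of $s$ or $s'$, so $|\Delta_r-\beta_r|\le30$. The sequence $\beta$ changes only in steps of bad blocks, by at most $3$ per step.

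*Condition (b).* Let $p$ be triggered in a good block. By alternation, a neighbour of $p$ on the path has a label within distance $28$ of the stationary end of the triggering step. If a gap of $p$ were within distance $40$ of that end, the edge to this neighbour would be short. So only points triggered in bad blocks can be exceptional, and there are at most $B$ of them. ∎

## 4. No sweep is well balanced

**Proposition 5.** There is no $B$-balanced sweep with $30\le B\le U/100$.

Suppose that there is one. The labelling is invariant under translation by $M$, so we may assume $|e|<M/2$. Let $e'=b_m$, and let $u$ be the integer with $|e'-uM|<M/2$.

All weights are $1$ or $2$. By (2), the numbers $\ell$ and $r$ of left and right steps made up to any time satisfy
$$\ell\le2r+5B,\qquad r\le2\ell+5B. \tag{5}$$
In particular, each end moves more than $50M$ in total, and $50\le u\le101$.

Index the zones by $u-150,\dots,u$. The *negative zones* $u-150,\dots,-1$ are covered entirely by left steps. The *positive zones* $1,\dots,u-1$ are covered entirely by right steps.

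Call an inner point *switched* if it belongs to a negative zone but is a right point. Its gaps must then be covered in the order $y,z,x$, with $z$ covered by a right step. Let $S$ be the number of switched points, and let $r_0$ be the number of right inner points of zone $0$. Define
$$\mu=2e+N-2r_0,\qquad\varphi=2S-\mu.$$
We call $\varphi$ the *phase* of the sweep.

**Lemma 6.** Modulo $2P$, the phase lies in $[18U-9B,\ 41.2U+9B]$.

*Proof.* Among the points triggered in steps $1,\dots,s$, let $W_s^+$ count those of positive zones, $W_s^-$ those of negative zones, and $S_s$ the switched ones. Let $\mu_s$ be $2e$, plus the number of triggered left points of zone $0$, minus the number of triggered right points of zone $0$. Put
$$\sigma_s=a_s+b_s+W_s^+-W_s^-.$$

Call $s$ *early* if $b_s\le17M$. By (1), every switched point is triggered at an early step. For early $s$, (5) gives $a_s\ge-36M$. A triggered point has $x$ or $y$ covered, so it belongs to one of the zones $-36,\dots,17$. The points of zones $1,\dots,17$ have all three gaps in $(e,35M)$, and hence are right points. Counting left and right weights gives
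$$\sigma_s=\mu_s-2S_s+\Delta_s\qquad\text{for early }s. \tag{6}$$

**Step 1: zone $0$ pushes $\mu$ away from zero.** Let $s_0$ be the first time at which all gaps of zone $0$ are covered. The end that moves in step $s_0$ has travelled at most $16.5U$. By (5), $I_{s_0}$ has length less than $50U$, so it cannot contain the gap $z$ of a point together with its gap $x$ or $y$. Thus $S_{s_0}=0$, every point of zone $0$ is triggered at $x$ or $y$, and $\mu_s=\mu$ for $s\ge s_0$.

For $s\le s_0$ put $\nu_s=\mu_s+\beta_s$. By (6) and (a), $|\nu_s-\sigma_s|\le30$.

Suppose a non-exceptional point $p(0,t)$ is triggered by a left step $s$. Then $a_s=-t-\frac12$, $b_s>t+40$ and $W_s^-=0$. Hence $\sigma_s>39$ and $\nu_s>9$, while $\mu_s=\mu_{s-1}+1$. Symmetrically, a right step triggering such a point has $\nu_s<-9$ and $\mu_s=\mu_{s-1}-1$. In both cases
$$|\nu_s|\ge|\nu_{s-1}|+1-|\beta_s-\beta_{s-1}|.$$
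If step $s$ triggers an exceptional point of zone $0$, the same inequality holds with $-1$ in place of $+1$. At all other steps it holds with $0$ in place of $+1$. Summing gives $|\nu_{s_0}|\ge N-2B-3B$. Together with (2) and the definition of $\mu$, this yields
$$N-9B\le|\mu|\le P.$$

Let $v=0$ if $\mu<0$, and $v=1$ otherwise. Define
$$D_s=2vP-\mu+2S_s.$$
This sequence increases by $2$ whenever a switched point is triggered, and is otherwise constant. We have $D_m\equiv\varphi\pmod{2P}$ and
$$7.2U-9B\le D_0\le41.2U+9B. \tag{7}$$

**Step 2: the value of $D_s$ when a gap $z$ is covered.** Let $p=p(i,t)$ belong to a negative zone, with $t=jU+\tau$. Suppose that a right step $s>s_0$ covers its gap $z$. This step is early.

Put $h=i+2j+3$. Since $s>s_0$, we have $h\ge0$. Then
$$b_s=hM+8U+\tau+\tfrac12,\qquad W_s^+=hN.$$
Define $\alpha$, $\omega$ and $\gamma$ by
$$a_s=iM-\alpha,\qquad W_s^-=(-i-1)N+\omega,\qquad\gamma=9U-\tau-\tfrac12.$$
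Note that $8U<\gamma<9U$. Substitution gives $\sigma_s=(i+h+1)P-\gamma-\alpha-\omega$. By (6),
$$D_s=2(v-i-j-2)P+\gamma+\alpha+\omega+\Delta_s. \tag{8}$$

There are three cases.

*(i) The gap $y$ is not yet covered.* Then $\alpha<-t$. No point of zone $i$ is triggered: if $t'\le t$, the point $p(i,t')$ has neither $x$ nor $y$ covered, and if $t'>t$, it has neither $x$ nor $z$ covered. No point of a zone below $i$ is triggered either. Thus $\omega\le0$, and
$$\gamma+\alpha+\omega<9U-t.$$

*(ii) The gap $y$ is covered but $x$ is not.* Then $p$ is switched and is triggered at step $s$. Here $|\alpha|<8U$ and $0\le\omega\le N$, so
$$0<\gamma+\alpha+\omega<P.$$

*(iii) The gap $x$ is already covered.* Then $\alpha>t$. All points of zones $i+1,\dots,-1$ are triggered, and so are all $p(i,t')$ with $t'\le t$. Thus $\omega\ge0.9t$, and
$$\gamma+\alpha+\omega>8U+1.9t.$$

**Step 3: the upper bound.** Every increase of $D_s$ occurs in case (ii). By (8), the new value lies in $(-5B,\ 24.2U+5B)$ modulo $2P=48.4U$. If the sequence ever exceeded $41.2U+9B$, then by (7) its first such value would be at most $41.2U+9B+2$. That value is not in the permitted range. Hence $D_m\le41.2U+9B$.

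**Step 4: the lower bound.** For each of the $5.4U$ values $t=jU+\tau\in T$ with $t>2U$, consider
$$q_t=p(v-j-2,\ t).$$
This point belongs to a negative zone. Its gap $z=(v+j+1)M+8U+\tau$ lies between $59U$ and $10M$, and increases with $t$. These gaps are therefore covered by right steps after $s_0$, in increasing order of $t$. For each $q_t$, the first term of (8) vanishes.

Case (i) cannot occur for $q_t$, since it would give
$$D_s<7U+5B<7.2U-9B\le D_0.$$
If every $q_t$ is in case (ii), then
$$D_m\ge D_0+2\cdot5.4U\ge18U-9B.$$
Otherwise take the largest $t$ for which $q_t$ is in case (iii). At that step $D_s>8U+1.9t-5B$. At least $7.2U-0.9t-1$ larger values remain in $T$, and each yields a later switch. Hence
$$D_m>22.4U+0.1t-5B-2>18U.$$
This proves the lemma. ∎

*Proof of Proposition 5.* Let $r_u$ be the number of right inner points of zone $u$. Let $S'$ be the number of left inner points of the positive zones. The total weight of the right steps is
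$$R=(e'-e)+r_0+r_u+(u-1)N-S'+S.$$
The total weight of all steps is $151P$, so $2R=151P+\Delta_m$.

Translate the reverse sweep by $-uM$, so that its starting point has absolute value less than $M/2$. Its switched points are exactly those counted by $S'$, and its zone $0$ has $N-r_u$ right inner points. Its phase is therefore
$$\varphi'=2S'-2(e'-uM)-2r_u+N.$$
Since $151$ is odd,
$$\varphi-\varphi'=2R-2uP\equiv P+\Delta_m\pmod{2P}.$$

By (2), the two phases are at distance at least $24.2U-5B$ on the circle $\mathbb R/2P\mathbb Z$. Lemma 6 applies to both sweeps and bounds this distance by $23.2U+18B$. Thus $U\le23B$, contradicting $B\le U/100$. ∎

*Proof of Theorem 1.* Given $n\ge2\cdot10^{12}$, let $U$ be the largest multiple of $10$ with $151P=3654.2U\le n$. Then $U>5\cdot10^8$. Form $Q$ by adding fewer than $36542$ extra points to the construction. Let $F$ be the set of short edges, so that $|F|\le2000n$.

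By Lemma 4 and Proposition 5, the number $f$ of special edges on any plane spanning path satisfies $38f+56>U/100$. Fewer than $73084$ of these edges meet extra points. The path therefore has at least
$$\frac U{3800}-73086\ \ge\ \frac U{10^4}\ \ge\ \frac n{10^8}$$
short edges. It follows that $Q$ admits at most $2\cdot10^{11}$ edge-disjoint plane spanning paths. For smaller $n$, counting all edges gives $\pi(n)\le n/2\le10^{12}$. ∎

## 5. Matchings and graphs of bounded degree

We now prove Theorem 2, with fresh notation. The point set is a vertically stretched van der Corput set. The stretching follows the idea of the stretched grid of Bukh, Matoušek and Nivasch [8].

**The point set.** For $k=\sum k_i2^i$ written in binary, put $x_k=\sum k_i2^{-i-1}$. If $b$ is a power of two, the numbers $x_k$ with $ab\le k<(a+1)b$ are the points in $[0,1)$ of a translate of $\frac1b\mathbb Z$. This gives the following property.

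**(D)** If $X\subseteq[0,1)$ is a union of at most $r$ intervals, of total length $\lambda$, then it contains between $b\lambda-r$ and $b\lambda+r$ of these $b$ numbers.

Let $p_k=(x_k,y_k)$ for $0\le k<n$, choosing each $y_k$ sufficiently large in terms of the earlier ones. We obtain general position and the following property.

**(V)** If $i,l<q<q'$ and $x_l$ lies strictly between $x_i$ and $x_q$, then $p_ip_q$ crosses $p_lp_{q'}$.

Indeed, a large $y_q$ makes $p_ip_q$ pass above $p_l$. As $y_{q'}\to\infty$, the segment $p_lp_{q'}$ approaches the upward vertical ray from $p_l$.

The *top* of an edge $p_ip_q$ with $i<q$ is the index $q$. The edge is an *ear* if no $x_l$ with $l<q$ lies strictly between $x_i$ and $x_q$. Ears play the role of short edges: the complete graph has at most $2k$ ears with top less than $k$.

**One graph.** Let $G$ be a plane graph on these points with all degrees between $1$ and $d$. Let $X_k$ be the union of the projections onto the $x$-axis of its edges with top less than $k$. Let $\lambda_k$ be the length of $X_k$, and let $e_k$ be the number of ears among those edges. These quantities are constant for $k\ge n$. Property (V) implies:

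**(∗)** If $G$ has an edge with top $q$ whose projection contains $x_l$ in its interior, where $l<q$, then every edge of $G$ at $p_l$ has top at most $q$.

We claim that $X_k$ has at most $e_k$ components. In a given component choose an edge with the smallest top $q$ and, subject to that, the shortest projection. If it were not an ear, its projection would contain in its interior some $x_l$ with $l<q$. The point $p_l$ has an incident edge. By (∗) and the minimality of $q$, this edge is $p_lp_q$, which has a shorter projection. This contradiction proves the claim.

Next let $b$ be a power of two, let $a\ge2d$ be an integer, and put $k=ab$ and $e=e_{k+b}$. We show that
$$\lambda_{k+b}\le\frac a{a-d}\lambda_k+\frac{5e}b. \tag{9}$$
This is trivial if $k\ge n$, so assume $k<n$.

The set $Y=X_{k+b}\setminus X_k$ is a union of at most $2e$ intervals. Suppose $l<k$ and $x_l\in Y$. Either directly or by (∗), the point $p_l$ has an incident edge with top less than $k+b$. Since $x_l\notin X_k$, that top is at least $k$. So $p_l$ has a neighbour $p_q$ with $k\le q<k+b$ and $x_q\in X_{k+b}$. Each such $p_q$ has at most $d$ neighbours. Applying (D) to both sets of points gives
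$$a\bigl(b(\lambda_{k+b}-\lambda_k)-2e\bigr)\le d(b\lambda_{k+b}+e).$$
This implies (9), because $(2a+d)/(a-d)\le5$.

Let $K\ge A\ge2d$, where $K$ and $A$ are powers of two. Apply (9) with $b=K/A$ for $a=A,\dots,2A-1$. Since
$$\prod_{a=A}^{2A-1}\frac a{a-d}=\prod_{i=1}^d\frac{2A-i}{A-i}\le2^d\exp(d^2/A),$$
we obtain
$$\lambda_{2K}\le2^d\exp(d^2/A)\left(\lambda_K+\frac{5A^2e_{2K}}K\right). \tag{10}$$

**Many graphs.** Suppose there are $t$ edge-disjoint graphs as in Theorem 2. Then $t<n$. Let $A_0$ be the least power of two with $A_0\ge2d$. We may assume $t\ge8A_0$. Choose a power of two $K_0$ with $t/8<K_0\le t/4$.

At most $2K_0\le t/2$ of the graphs have an ear with top less than $K_0$. Discard them, and use bars for averages over the remaining graphs. Then
$$\bar\lambda_{K_0}=0,\qquad\bar e_k\le4k/t\quad\text{for all }k.$$

Put $K_i=2^iK_0$ and $A_i=2^{\lfloor i/3\rfloor}A_0$. Averaging (10) gives
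$$\frac{\bar\lambda_{K_{i+1}}}{2^{d(i+1)}}\le\exp(d^2/A_i)\left(\frac{\bar\lambda_{K_i}}{2^{di}}+\frac{40A_i^2}{2^{di}\,t}\right).$$
Both $\sum_i1/A_i$ and $\sum_iA_i^2/2^{di}$ converge. Hence $\bar\lambda_{K_i}\le C_d2^{di}/t$, where $C_d$ depends only on $d$. Taking the first $i$ with $K_i\ge n$ yields
$$\bar\lambda_n\le\frac{C_d}t\left(\frac{16n}t\right)^d.$$

On the other hand, no graph has an isolated vertex, so $X_n$ contains $x_0,\dots,x_{n-1}$. Apply (D) to the first $b$ of these numbers, where $b$ is the largest power of two not exceeding $n$. This gives $\lambda_n\ge1-2e_n/n$, and therefore $\bar\lambda_n\ge1-8/t\ge\frac12$.

Combining the two bounds gives $t^{d+1}\le2C_d(16n)^d$, which proves Theorem 2. ∎
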